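\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ons}{\mathcal{O}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\PA}{\mathcal{P}_A}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{Entropy production and orientational order\\ in a gas of hard convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Boltzmann--Curtiss equation describes a gas of rigid non-spherical molecules. Its
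collisions have no inverses, and nematic order has so far been obtained from it by adding an
aligning force. We determine the long time behaviour of the spatially homogeneous equation,
with no added force, for analytic convex bodies of positive curvature. Onsager's free energy
decreases along solutions, while Boltzmann's $H$ functional need not. At every density, each
solution with finite entropy and fourth moment converges, at an algebraic rate, to a single
Maxwellian multiplied by a solution of Onsager's equation. Above Onsager's instability
threshold, solutions starting arbitrarily close to the isotropic Maxwellian converge to ordered
states. The main tool is an entropy production inequality that requires neither smoothness nor
lower bounds.
\end{abstract}

\noindent{\footnotesize Mathematics subject classification numbers: 35Q20, 82C40, 82D30, 35B40\\
Key Words: Boltzmann--Curtiss Equation, $H$-Theorem, Entropy Production, Nematic Order}

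\section{Introduction}

The Boltzmann--Curtiss equation \cite{Cu,CD} is the kinetic equation for identical convex
bodies that rotate freely between elastic, frictionless collisions. Let $K\subset\R^3$ be such
a body, with unit mass and centre of mass at the origin. We assume throughout that
\emph{$\partial K$ is real analytic with positive Gauss curvature, and $K$ is not a ball}.
Ellipsoids are the basic example. There are two cases for the space $\Omega$ of orientations.
\begin{itemize}
\item If $K$ is not a body of revolution, then $\Omega=SO(3)$, with the left invariant metric
given by the inertia tensor.
\item If $K$ is a body of revolution, we take its mass distribution to have the same symmetry.
Collisions then leave the axial spin unchanged, and we set it to zero. Here $\Omega=\Sp$, with
the round metric multiplied by the transverse moment of inertia.
\end{itemize}
The state of a molecule is $z=(q,p)$, where $q\in\Omega$ and
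$p=(v,\omega)\in E_q=\R^3\times T_q\Omega$. The Euclidean space $E_q$ has dimension
$d\in\{5,6\}$, and the kinetic energy is $|p|^2/2$. The state space $Z$ carries the measure
$\dd z=\dd q\dd p$, where $\dd q$ is the invariant probability measure on $\Omega$. Free motion
is the flow $\Phi_t$ that fixes $v$ and moves $(q,\omega)$ along geodesics. It preserves
$\dd z$ and $|p|$, and we denote its generator by $X$.

Let $K_q$ be the rotated body and $h(q,n)=\max_{x\in K_q}x\cdot n$ its support function. Two
bodies touch when the difference of their centres lies on the boundary of $K_q-K_{q_*}$. We
parametrize this boundary by its outer normal $n$ and write its surface measure as
$S(q,q_*,n)\dd n$, where $\dd n$ is the uniform probability measure on $\Sp$. The function $S$
lies between two positive constants. Put
\[
\nu=\nu(q,n)=(n,\nabla_qh(q,n)),\qquad \nu_*=\nu(q_*,-n),\qquad g=\nu\cdot p+\nu_*\cdot p_* .
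\]
Then $1\le|\nu|\le C$, and $g$ is the speed at which the points of contact approach each other.
A collision fixes the orientations and acts on the velocities by the orthogonal reflection
\begin{equation}\label{rule}
p'=p-\frac{2g\,\nu}{|\nu|^2+|\nu_*|^2},\qquad p_*'=p_*-\frac{2g\,\nu_*}{|\nu|^2+|\nu_*|^2},
\end{equation}
which changes $g$ into $-g$. Write $F=f(z)f(z_*)$, $F'=f(z')f(z_*')$ and
$g_\pm=\max(\pm g,0)$. A spatially homogeneous gas of number density $c>0$ is described by a
probability density $f_t$ on $Z$ satisfying
\begin{equation}\label{BC}
\partial_tf+Xf=c\,Q(f),\qquad Q(f)(z)=\iint\big(g_-F'-g_+F\big)S\dd n\dd z_* .
\end{equation}
Thus approaching pairs collide at rate $g_+S$, and receding pairs are produced by collisions.

\subsection{The Connection with Onsager's Theory}

Onsager \cite{O} explained the nematic phase of hard rods by equilibrium statistical mechanics.
Let
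\[
V(q,q_*)=\Vol(K_q-K_{q_*})
\]
be the excluded volume. We also write $V$ for the integral operator on $L^2(\Omega)$ with this
kernel. Onsager's free energy of a probability density $\rho$ on $\Omega$ is
\[
\Ons(\rho)=\int\rho\log\rho\dd q+\frac c2\langle\rho,V\rho\rangle ,
\]
and its critical points are the solutions of \emph{Onsager's equation}
\begin{equation}\label{onsager}
\rho=\frac{e^{-cV\rho}}{\int e^{-cV\rho}\dd q}.
\end{equation}
The isotropic density $\rho\equiv1$ is always a solution. The other solutions describe ordered
phases.

Equation \eqref{BC} contains no potential, and the recent kinetic theories of ordered fluids
bring in the order from outside. Farrell, Russo and Zerbinati \cite{FRZ} observe that the
kinetic theory of non-spherical molecules had not accounted for nematic ordering, and study a
gas that is already aligned by an external field. Carrillo, Farrell, Medaglia and Zerbinati
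\cite{CFMZ1} add a Vlasov force to a collision operator that satisfies a reciprocity condition.
In \cite{CFMZ2} they observe the isotropic--nematic transition numerically, with Onsager's
kernel used as the potential of that force.

However, $V$ is already present in \eqref{BC}. The body $K_q-K_{q_*}$ has support function
$h(q,n)+h(q_*,-n)$. The formula for the first variation of volume \cite{Sch}, together with
$\int nS\dd n=0$, gives
\begin{equation}\label{variation}
\int_{\Sp}g\,S\dd n=(X+X_*)V(q,q_*),
\end{equation}
where $X_*$ acts on $z_*$. This mechanism is known for overdamped planar rods. Baskaran and
Marchetti \cite{BM} formally recovered Onsager's interaction from the momentum transferred in
collisions, and Bruna, Chapman and Schmidtchen \cite{BCS} obtained it for Brownian needles by
matched asymptotics.

\subsection{Convergence to Equilibrium and the $H$-Theorem}

Lorentz objected in 1887 that Boltzmann's proof of the $H$-Theorem uses inverse collisions,
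which do not exist for non-spherical molecules. Cercignani and Lampis \cite{CL} showed that it
suffices to have equal total rates into and out of each pair of states; see also \cite{ES} for
planar bodies. When the orientations are kept as variables, \eqref{variation} shows that this
weaker balance fails too. (For the same reason, the version of $Q$ with the same weight on the
gain and the loss terms, which is sometimes written, does not in general conserve mass.) A
similar defect occurs for Enskog's dense gas of spheres. There it is repaired by adding a
correlation term to the entropy \cite{R,Po}, and we shall do the same.

A Lyapunov functional does not by itself give convergence. Saint-Raymond and Wilkinson
\cite{SW} and Wilkinson \cite{W} began the rigorous theory by studying the collision invariants
of convex bodies, but we know of no result on the long time behaviour of large solutions of
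\eqref{BC}. For spheres, the entropy production controls a power $1+\varepsilon$ of the
relative entropy \cite{TV,V}, though in general not the first power \cite{BCe}. Desvillettes
and Villani \cite{DV} combined this with transport, assuming uniform smoothness and lower
bounds. In \eqref{BC} the collisions leave $q$ unchanged, so transport is again needed.
Moreover, the equilibria may come in continuous families that no conservation law separates.

We are led to two questions. Does every solution of \eqref{BC} converge to an equilibrium? Can
hard collisions alone make the gas order?

\subsection{Main Results}

Let $M(p)=(2\pi)^{-d/2}e^{-|p|^2/2}$ and $H(f|\tilde f)=\int f\log(f/\tilde f)$. For a density
$f$ on $Z$, let $\rho=\int f\dd p$ be its distribution of orientations, and let
$\Mo_k(f)=\int|p|^kf\dd z$. We write $\jp p=(1+|p|^2)^{1/2}$, and $L^1_k$ for the space $L^1$
with weight $\jp p^k$.

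\begin{definition}
A probability density $f$ on $Z$ is \emph{admissible} if $\int vf=0$, $\Mo_2(f)=d$,
$\Mo_4(f)<\infty$ and $H(f|M)<\infty$. A \emph{solution} is a non-negative
$f\in C([0,\infty);L^1_2)\cap L^\infty_{\rm loc}([0,\infty);L^1_4)$ that satisfies \eqref{BC}
integrated along the flow $\Phi_t$.
\end{definition}

The first two conditions can always be arranged by a Galilean shift and a rescaling of
velocities and time, which do not change $c$. Define the free energy and the entropy
production by
\[
\F(f)=H(f|M)+\frac c2\langle\rho,V\rho\rangle,\qquad
D(f)=\frac c2\iiint g_+S\Big(F\log\frac F{F'}-F+F'\Big)\dd n\dd z\dd z_* .
\]
Both are non-negative, and $\F(\rho M)=\Ons(\rho)$.

\begin{theorem}\label{thm:H}
For each admissible $f_0$ there is a unique solution. It remains admissible, it satisfies
$\sup_{t\ge1}\Mo_k(f_t)<\infty$ for every $k$, and
\begin{equation}\label{Hthm}
\F(f_t)+\int_s^tD(f_\tau)\dd\tau\le\F(f_s),\qquad 0\le s\le t .
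\end{equation}
\end{theorem}

Next comes an inequality of `almost Cercignani' type.

\begin{theorem}\label{thm:EP}
Let $k\ge8$ and $A>0$. There is a constant $C$ such that every admissible $f$ with
$H(f|M)\le A$ and $\Mo_k(f)\le A$ satisfies
\[
H(f|\rho M)\le C\,D(f)^{1-2/k}.
\]
\end{theorem}

Our main theorem answers the first question.

\begin{theorem}\label{thm:main}
Let $c>0$ be arbitrary and let $f_0$ be admissible. There are a solution $\rho_\infty$ of
Onsager's equation \eqref{onsager} and constants $C,\alpha>0$ such that
\begin{equation}\label{rate}
H(f_t|\rho_\infty M)\le Ct^{-\alpha},\qquad t\ge1,
\end{equation}
and $\F(f_t)\to\Ons(\rho_\infty)$. The admissible stationary solutions are exactly the
functions $\rho M$ with $\rho$ solving \eqref{onsager}.
\end{theorem}

The next theorem answers the second. Let $-\lambda\le0$ be the bottom of the spectrum of $V$ on
functions of mean zero.

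\begin{theorem}\label{thm:order}
\begin{enumerate}[(i)]
\item If $c(\max V-\min V)<2$, then $\rho_\infty\equiv1$ for every admissible $f_0$, and
\eqref{rate} holds for every $\alpha>0$.
\item If $c\lambda>1$, there is $\delta>0$ such that $\|\rho_\infty-1\|_1\ge\delta$ whenever
$\F(f_0)<\F(M)$. There are such data $f_0=\rho_0M$ with $\|\rho_0-1\|_\infty$ arbitrarily
small. In particular $M$ is unstable, and $H(f_t|M)$ is not in general non-increasing.
\item If $K$ has a centre of symmetry, then $\lambda>0$. For the spheroid with semi-axes
$1,b,b$ and small $b$, one has $\lambda\ge\kappa b$ with $\kappa>0$ independent of $b$. Hence
(ii) applies at volume fractions $c\,\Vol(K)$ of order $b$.
\end{enumerate}
\end{theorem}

We take \eqref{BC} as the model and do not derive it from Newton's laws. The constants in
Theorems \ref{thm:EP} and \ref{thm:main} are not explicit, because the proofs use compactness.

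\subsection{Organization of the Paper}

Section \ref{sec:H} collects the geometric facts that we need and proves Theorem \ref{thm:H}.
Section \ref{sec:EP} proves Theorem \ref{thm:EP}. In Section \ref{sec:rot} we use free rotation
to control the orientations by the entropy production. Section \ref{sec:trend} combines this
with a \L ojasiewicz inequality to prove Theorems \ref{thm:main} and \ref{thm:order}. The
letters $C$ and $\kappa$ denote positive constants that may change from line to line.

\section{Collision Geometry and the $H$-Theorem}\label{sec:H}

The function $h$ is analytic, and $h(Rq,Rn)=h(q,n)$ for all $R\in SO(3)$. Let
$\mathcal L\subset L^2(\Sp)$ be the space of linear functions of $n$, and let
$\mathcal E_q=\{\nu(q,\cdot)\cdot p:p\in E_q\}$, which contains $\mathcal L$.

\begin{lemma}\label{geom}
\begin{enumerate}[(i)]
\item If $p\ne0$, the function $n\mapsto\nu(q,n)\cdot p$ takes both signs and vanishes only on
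a null set. Uniformly in $q$ and in unit vectors $p$, the measure of $\{|\nu\cdot p|\le\eta\}$
tends to $0$ with $\eta$, and the measure of $\{\nu\cdot p>0\}$ is bounded below.
\item The law of $|\nu(q,n)|$ under $\dd q$ does not depend on $n$ and has no atoms.
\item A symmetric operator on $E_q$ that has every $\nu(q,n)$ as an eigenvector is a multiple
of the identity.
\item If $k\in\mathcal E_q$ for all $q$ in a set that is not null, then $k\in\mathcal L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\nu\cdot p$ is the derivative of the support function of $K_q$ under the
rigid motion with velocity $p$. If it vanishes identically, the corresponding one-parameter
group preserves $K_q$, so it consists of rotations about an axis. This is excluded when
$\Omega=SO(3)$. When $\Omega=\Sp$, this axis is perpendicular to $q$, and $K$ would be a ball.
So $\nu\cdot p$ is a non-zero analytic function. Rigid motions preserve volume, so its integral
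against the surface measure of $K_q$ is zero, and it takes both signs. The uniform statements
follow by compactness.

(ii) The law is independent of $n$ by rotation invariance. The analytic function
$|\nabla_qh(\cdot,n)|^2$ vanishes at a maximum of $h(\cdot,n)$, but by (i) it is not
identically zero. Hence its level sets are null.

(iii) The eigenvalue depends continuously on $n$ and takes finitely many values, so it is
constant. By (i), the vectors $\nu(q,n)$ span $E_q$.

(iv) We may assume $k\perp\mathcal L$. Let $\tilde h_q$ be the projection of $h(q,\cdot)$ onto
$\mathcal L^\perp$. Its norm does not depend on $q$. For each $q$ in the given set, $k$ is the
derivative of $\tilde h_q$ in some direction $\omega$, and so $\langle k,\tilde h_q\rangle=0$.
By analyticity this holds for all $q$. Differentiating in the direction $\omega$ gives
$\|k\|^2=0$.
\end{proof}

The construction of solutions follows the classical one for hard spheres \cite{A,De}.

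\begin{proof}[Proof of Theorem \ref{thm:H}]
Let $0\le\chi\le1$ be a cutoff that is invariant under \eqref{rule} and under the exchange
$(z,z_*,n)\mapsto(z_*,z,-n)$. Let $Q_\chi$ be the operator with $S$ replaced by $\chi S$. Then
\begin{equation}\label{weak}
\int Q_\chi(f)\varphi\dd z=\frac12\iiint\chi g_+S\,F\,(\varphi'+\varphi_*'-\varphi-\varphi_*).
\end{equation}
This vanishes when $\varphi$ is $v$, $|p|^2$ or a function of $q$. Hence mass, momentum and
energy are conserved, and for smooth $\varphi$ on $\Omega$,
\begin{equation}\label{cont}
\frac{\dd}{\dd t}\int\varphi\rho_t\dd q=\int(X\varphi)f_t\dd z .
\end{equation}

\emph{Step 1: moments and stability.} Let $k\ge2$ be an integer. We use the inequality
$x^k+y^k\le(x+y)^k-2xy(x+y)^{k-2}$ with $x=|p'|^2$ and $y=|p_*'|^2$. Dropping the last term, we
obtain
\begin{equation}\label{povzner}
\int\chi g_+S\big(|p'|^{2k}+|p_*'|^{2k}-|p|^{2k}-|p_*|^{2k}\big)\dd n
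\le C\big(|p|^{2k-1}|p_*|^2+|p|^2|p_*|^{2k-1}\big).
\end{equation}
So each moment $\Mo_{2k}$ that is initially finite stays bounded on bounded time intervals,
uniformly in $\chi$.

By Lemma \ref{geom}(i), $\int g_+S|p'|^2|p_*'|^2\dd n>0$ when $|p|=1$ and $p_*=0$. By
continuity and homogeneity, this integral is at least $\kappa|p|^5$ when $|p_*|\le\kappa|p|$.
Therefore, when $\chi\equiv1$, we may subtract $\kappa(|p|^{2k+1}+|p_*|^{2k+1})$ from the right
side of \eqref{povzner} after increasing $C$. For solutions of \eqref{BC} with all moments
finite, this gives $\Mo_{2k}'\le C\Mo_{2k-1}-\kappa\Mo_{2k+1}$. By H\"older's inequality,
\begin{equation}\label{creation}
\Mo_{2k}(f_t)\le C_k(1+t^{-2k}).
\end{equation}

For two densities $f$ and $\tilde f$, take $\varphi=\jp p^2\,{\rm sign}(f-\tilde f)$ in
\eqref{weak}. Writing $F-\tilde F$ as the symmetrized product of $f-\tilde f$ and $f+\tilde f$,
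we find
\begin{equation}\label{stab}
\int\big(Q_\chi(f)-Q_\chi(\tilde f)\big)\varphi
\le\iiint g_+S\,|f-\tilde f|\,(f+\tilde f)_*\jp{p_*}^2
\le C\|f+\tilde f\|_{L^1_3}\|f-\tilde f\|_{L^1_2}.
\end{equation}
By Gronwall's lemma, solutions are unique and depend continuously on their data.

\emph{Step 2: approximate solutions.} Let $\chi_j$ be the indicator function of the set where
$|p|^2+|p_*|^2\le j^2$ and $\big||\nu|-|\nu_*|\big|\ge1/j$. For fixed $z$, $q_*$ and $n$, the
map $p_*\mapsto p_*'$ is affine, with determinant
\begin{equation}\label{jac}
(|\nu|^2-|\nu_*|^2)/(|\nu|^2+|\nu_*|^2).
\end{equation}
Hence the gain and loss parts of $Q_{\chi_j}(f)$ are bounded by $C_j\|f\|_1\|f\|_\infty$. The
usual iteration gives a global non-negative solution $f^j$ of the truncated equation with
initial datum $\min(f_0,j)+M/j$. On bounded time intervals $f^j$ is bounded above, and it is
bounded below by a multiple of $M$. We may therefore multiply the equation by $\log f^j$. The
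reflection \eqref{rule} gives $\int\chi_jg_+S(F'-F)=-\int\chi_jgSF$, and so
\begin{equation}\label{entj}
\int f^j_t\log f^j_t+\int_0^tD_j(f^j_s)\dd s
=\int f^j_0\log f^j_0-\frac c2\int_0^t\!\iiint\chi_j\,gS\,F^j_s\dd s ,
\end{equation}
where $D_j$ is $D$ with $\chi_j$ inserted. The last term is $O(t)$. Thus the $f^j_t$ are
uniformly integrable on bounded time intervals.

\emph{Step 3: the limit.} By Lemma \ref{geom}(ii), uniform integrability and the bound on
$\Mo_4$,
\[
\iiint(1-\chi_j)(\jp p+\jp{p_*})^3F^j_t\to0
\]
locally uniformly in $t$. This quantity bounds $\|(Q_{\chi_i}-Q_{\chi_j})(f^j_t)\|_{L^1_2}$ for
$i>j$, up to a constant. By \eqref{stab}, $f^j$ converges in $C([0,T];L^1_2)$, for every $T$,
to a solution $f$. By \eqref{variation} and \eqref{cont}, the last term of \eqref{entj} tends
to
\[
-\frac c2\int_0^t\!\iint F_s\,(X+X_*)V\dd s
=\frac c2\big(\langle\rho_0,V\rho_0\rangle-\langle\rho_t,V\rho_t\rangle\big).
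\]
Fatou's lemma now gives \eqref{Hthm} for $s=0$, and uniqueness gives it for all $s$. Finally,
\eqref{creation} extends to $f$ by approximating $f_0$ with $f_01_{|p|\le j}$ and using
\eqref{stab}.
\end{proof}

\section{Functional Inequalities for the Collision Operator}\label{sec:EP}

The goal of this section is Theorem \ref{thm:EP}. We first prove a linear inequality for the
Hellinger distance
\[
\Delta(f)=\big\|\sqrt f-\sqrt{\rho M}\big\|_2^2
\]
on the class $\PA$ of admissible densities with $H(f|M)\le A$ and $\Mo_8(f)\le A$. The
densities in $\PA$ are tight and uniformly integrable, and so are their marginals $\rho$.
Linearizing $\sqrt f$ rather than $f$ is a device familiar from hydrodynamic limits \cite{GSR}.

For $Y\in L^2(Z\times Z)$, put $Y'=Y(z',z_*')$ and $N(Y)^2=\iiint|Y-Y'|^2$. Let $N_\eta(Y)^2$
be the same integral restricted to $\{|g|>\eta\}$. Since $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$
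and $|g|$ is invariant under \eqref{rule}, we have
\begin{equation}\label{hell}
\iiint|g|\big(\sqrt F-\sqrt{F'}\big)^2\le CD(f),\qquad
N(Y)^2\le N_\eta(Y)^2+4\iiint_{|g|\le\eta}Y^2 .
\end{equation}

We identify $E_q$ with $\R^d$ by completing the standard basis of $\R^3$ to an orthonormal
frame. This can be done continuously for $q$ in an open set $\Omega_0$ of full measure. Let
$\Sigma$ be the set of non-negative unit vectors in $L^2(\R^d)$. The function
\[
\Xi\big((q,\phi),(q_*,\phi_*)\big)
=\iiint|\phi(p)\phi_*(p_*)-\phi(p')\phi_*(p_*')|^2\dd p\dd p_*\dd n
\]
is bounded and continuous on $(\Omega_0\times\Sigma)^2$. The first lemma is a statement on
collision invariants, of the type studied in \cite{SW,W}.

\begin{lemma}\label{inv}
Let $\mathcal S\subset\Omega_0\times\Sigma$ be a set whose projection onto $\Omega$ is not
null, and suppose that $\Xi=0$ on $\mathcal S\times\mathcal S$. Then there is one isotropic
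Gaussian density $\widetilde M$, with mean in $\R^3\times\{0\}$, such that
$\phi^2=\widetilde M$ for all $(q,\phi)\in\mathcal S$.
\end{lemma}

\begin{proof}
Let $\psi=\log(\phi*M)$ and $\psi_*=\log(\phi_**M)$, which are smooth. Gaussian convolution on
$\R^{2d}$ commutes with reflections, so $\psi(p)+\psi_*(p_*)$ is invariant under \eqref{rule}
for every $n$. Its normal derivative on the mirror therefore vanishes:
\begin{equation}\label{mirror}
\nu\cdot\nabla\psi(p)+\nu_*\cdot\nabla\psi_*(p_*)=0\quad\text{whenever}\quad
\nu\cdot p+\nu_*\cdot p_*=0 .
\end{equation}
Hence $\nu\cdot\nabla\psi(p)$ depends only on $\nu\cdot p$, and $\nu$ is an eigenvector of
$\nabla^2\psi(p)$. By Lemma \ref{geom}(iii), $\nabla^2\psi(p)=\tau(p)\,{\rm Id}$. The symmetry
of third derivatives shows that $\tau$ is constant. So $\nabla\psi=\beta+\tau p$, and similarly
for $\psi_*$.

Now \eqref{mirror} gives $\tau=\tau_*$ and $\beta\cdot\nu(q,n)=-\beta_*\cdot\nu(q_*,-n)$. The
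function $\beta\cdot\nu(q,\cdot)$ is thus the same for all elements of $\mathcal S$. By Lemma
\ref{geom}(iv) and (i), $\beta=(b,0)$ with a common $b\in\R^3$. All the functions $\phi*M$ are
therefore multiples of one Gaussian, and the claim follows on taking Fourier transforms.
\end{proof}

\begin{lemma}\label{compact}
If $f_j\in\PA$ and $D(f_j)\to0$, then $\Delta(f_j)\to0$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence. Let $u_j=\sqrt{f_j}$. For fixed $z$ and $n$, the
set $\{|g|\le\eta\}$ is a slab of width at most $2\eta$ in $p_*$. Its $f_j$-measure tends to
$0$ with $\eta$, uniformly in $z$, $n$ and $j$. Hence \eqref{hell} gives
$N(u_j\otimes u_j)\to0$.

\emph{Step 1: no mass escapes to high frequencies.} We exclude vanishing and dichotomy, in the
sense of Lions \cite{Li}. Let $\hat u_j(q,\xi)$ be the unitary Fourier transform in $p$. Choose
$(q,\xi)$ and $(q_*,\xi_*)$ independently with density $|\hat u_j|^2$, choose $n$ uniformly and
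independently, and define $\xi'$ by \eqref{rule}. Reflections commute with the Fourier
transform, and $N(u_j\otimes u_j)\to0$. So the laws of $|\xi|$ and $|\xi'|$ differ by $o(1)$ in
total variation.

We may assume that the law of $|\xi|$ converges vaguely to a measure of mass $\theta$.
Tightness and uniform integrability give $\int u_j\sqrt M\dd z\ge\kappa$, so $\theta>0$ by
Plancherel's identity. Choose $L_j\to\infty$ so slowly that $\mathbb P(|\xi|\le L_j)$ and
$\mathbb P(|\xi|\le L_j^2)$ both tend to $\theta$. Call a frequency \emph{low} if its modulus
is at most $L_j$, and \emph{high} if its modulus exceeds $L_j^2$. With probability $1-o(1)$,
each of $\xi$, $\xi_*$ and $\xi'$ is low or high.

Suppose that $\xi$ is high and $\xi'$ is low. Then $\xi/|\xi|$ lies within $1/L_j$ of the line
$\R\nu$, so $|\nu\cdot e|\le C/L_j$ for any fixed unit vector $e\perp\xi$. By Lemma
\ref{geom}(i), this event has probability $o(1)$. Since $\xi$ and $\xi'$ are high with
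asymptotically equal probabilities, it follows that
\[
\mathbb P(\xi\text{ low},\ \xi'\text{ high})\to0 .
\]
On the other hand, suppose that $\xi$ is low and $\xi_*$ is high. Then
$|\xi'|\ge\kappa|\nu_*\cdot\xi_*|-CL_j$. By Lemma \ref{geom}(i), this exceeds $L_j$ outside an
event of probability $o(1)$. Hence $\theta(1-\theta)=0$, and $\theta=1$.

\emph{Step 2: identification of the limit.} Let $\Gamma_j$ be the law of
$\big(q,u_j(q,\cdot)/\sqrt{\rho_j(q)}\big)$ under $\rho_j\dd q$. A bounded subset of
$L^2(\R^d)$ is relatively compact if its elements and their Fourier transforms have uniformly
small tails. By Step 1, the energy bound and Markov's inequality, $(\Gamma_j)$ is therefore
tight on $\Omega_0\times\Sigma$. Pass to a weak limit $\Gamma$. Its marginal on $\Omega_0$ is
absolutely continuous, and
\[
\iint\Xi\dd\Gamma\dd\Gamma=\lim N(u_j\otimes u_j)^2=0 .
\]
Lemma \ref{inv} applies to the support of $\Gamma$, and gives
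$\|u_j-(\rho_j\widetilde M)^{1/2}\|_2\to0$. The normalization of $f_j$ and the bound on $\Mo_8$
force $\widetilde M=M$.
\end{proof}

We next estimate the quadratic form that appears on linearization. Let $\E$ denote expectation
over independent standard Gaussian vectors $p$ and $p_*$. For $\psi,\psi_*\in L^2(M)$, put
\[
B_{q,q_*}(\psi,\psi_*)=\int\E\,|\psi(p)+\psi_*(p_*)-\psi(p')-\psi_*(p_*')|^2\dd n .
\]
Let $\psi^\perp$ be the component of $\psi$ orthogonal to $1$, $p$ and $|p|^2$.

\begin{lemma}\label{linear}
Uniformly in $q$ and $q_*$, we have $B_{q,q_*}(\psi,\psi_*)\ge\kappa\|\psi^\perp\|_{L^2(M)}^2$.
If $\psi=\beta\cdot p+\tau(|p|^2-d)$ and $\psi_*=\beta_*\cdot p_*+\tau_*(|p_*|^2-d)$, then
\begin{equation}\label{finite}
B_{q,q_*}(\psi,\psi_*)\ge\kappa(\tau-\tau_*)^2
+\kappa\int|\beta\cdot\nu(q,n)+\beta_*\cdot\nu(q_*,-n)|^2\dd n .
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$, put $\hat\nu=\nu/|\nu|$, and write $p=s\hat\nu+y$ with $y\perp\nu$. Then
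$p'=s'\hat\nu+y$. The variables $s$ and $s'$ are standard Gaussians whose correlation
$\vartheta$ is the negative of \eqref{jac}, so $|\vartheta|\le\vartheta_0<1$. The vector $y$ is
independent of $(s,s',p_*,p_*')$.

Let $\E_s$ and $\E_y$ denote the averages over $s$ and over $y$. Applying $1-\E_y$ removes the
two terms that contain $\psi_*$. Expanding in Hermite polynomials of $s$, we see that the
expectation in the definition of $B$ is at least
\[
2(1-\vartheta_0)\,\|(1-\E_s)(1-\E_y)\psi\|^2 .
\]
Identify the Hermite polynomials on $\R^d$ of degree $k\ge2$ with symmetric $k$-tensors, and
let $P$ be the projection onto $\R\nu$. On these tensors $(1-\E_s)(1-\E_y)$ acts as
\[
1-P^{\otimes k}-(1-P)^{\otimes k}\ \ge\ \Lambda_n\otimes1^{\otimes(k-2)},\qquad
\Lambda_n=P\otimes(1-P)+(1-P)\otimes P .
\]
For a symmetric matrix $T$, we have $\langle T,\Lambda_nT\rangle=2|(1-P)T\hat\nu|^2$. By Lemma
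\ref{geom}(iii), $\int\Lambda_n\dd n\ge\kappa(1-\Pi)$ on symmetric matrices, where $\Pi$ is the
orthogonal projection onto the identity matrix. By rotation invariance $\kappa$ is independent
of $q$. This settles the case $k=2$. For $k\ge3$, let $\Pi_{12}$ and $\Pi_{13}$ denote $\Pi$
acting on the indicated pairs of indices. Since $\|\Pi_{12}\Pi_{13}\|=1/d$, a symmetric tensor
$T$ satisfies
\[
\langle T,\Pi_{12}T\rangle=\tfrac12\langle T,(\Pi_{12}+\Pi_{13})T\rangle
\le\tfrac12(1+1/d)|T|^2 .
\]
Summing over $k$ proves the first claim.

In the second case, the expression inside the modulus in $B$ equals
\[
\frac{2g\,(\beta\cdot\nu+\beta_*\cdot\nu_*)}{|\nu|^2+|\nu_*|^2}+(\tau-\tau_*)(s^2-s'^2).
\]
The two terms are orthogonal, $\E g^2=|\nu|^2+|\nu_*|^2$, and
$\E(s^2-s'^2)^2=4(1-\vartheta^2)$. This gives \eqref{finite}.
\end{proof}

\begin{prop}\label{hellinger}
There is a constant $C$ such that $\Delta(f)\le CD(f)$ for all $f\in\PA$.
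\end{prop}

\begin{proof}
Let $m=\sqrt M$ and $a(q)=\int\sqrt f\,m\dd p$, and write $\sqrt f=am+w$. Then
$\rho=a^2+\int w^2\dd p$, and
\[
\|w\|_2^2\le\Delta(f)=2\int\sqrt\rho\,(\sqrt\rho-a)\dd q\le2\|w\|_2^2 .
\]
If the claim fails, there are $f_j\in\PA$ such that $\epsilon_j=\|w_j\|_2>0$ and
$D(f_j)/\epsilon_j^2\to0$. By Lemma \ref{compact}, $\epsilon_j\to0$.

Where $a_j(q)=0$ we have $f_j(q,\cdot)=0$, so we can write $w_j=\epsilon_ja_jm\psi_j$. Put
$r_j=a_j^2$. Then $r_j\le\rho_j$, $\int r_j\to1$, $\E\psi_j(q,\cdot)=0$, and
\begin{equation}\label{one}
\int r_j\,\E\psi_j^2\dd q=1 .
\end{equation}
Let $\varphi$ be $|p|^2-d$ or a component of $v$. Since $\int\varphi f_j=0$, we have
\[
2\epsilon_j\Big|\int r_j\,\E(\varphi\psi_j)\dd q\Big|=\Big|\int\varphi w_j^2\Big|
\le C\epsilon_j^{3/2}\|\jp p^4w_j\|_2^{1/2}\le C\epsilon_j^{3/2}.
\]
Consequently
\begin{equation}\label{constraint}
\int r_j\,\E(\varphi\psi_j)\dd q\to0 .
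\end{equation}

Let $Y_j=(a_jm\otimes a_jm)(\psi_j(z)+\psi_j(z_*))$, so that
\[
\sqrt{F_j}=a_jm\otimes a_jm+\epsilon_jY_j+w_j\otimes w_j .
\]
The first term is invariant under collisions, and the last has norm $\epsilon_j^2$. By
\eqref{hell}, $N_\eta(Y_j)\to0$ for each $\eta>0$. Also $\iiint_{|g|\le\eta}Y_j^2\le C\eta$, as
one sees by integrating first over the velocity on which $\psi_j$ does not depend. Therefore
\[
N(Y_j)^2=\iint r_j(q)r_j(q_*)\,B_{q,q_*}\big(\psi_j(q,\cdot),\psi_j(q_*,\cdot)\big)
\dd q\dd q_*\to0 .
\]
By Lemma \ref{linear}, $\int r_j\|\psi_j^\perp\|^2\to0$. The form $B$ is bounded, so the last
display remains true for $\psi_j-\psi_j^\perp=\beta_j(q)\cdot p+\tau_j(q)(|p|^2-d)$.

We now apply \eqref{finite}, taking means and variances with respect to the normalized measure
$r_j\dd q$. The variance of $\tau_j$ tends to $0$, and so does its mean, by \eqref{constraint}.
The variance of $\beta_j(q)\cdot\nu(q,\cdot)\in L^2(\Sp)$ also tends to $0$. Let $k_j$ be its
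mean, and let $\mathcal T_j$ be the mean of the orthogonal projections onto $\mathcal E_q$. Then
\[
\langle k_j,(1-\mathcal T_j)k_j\rangle=\text{the mean of }{\rm dist}^2(k_j,\mathcal E_q)\to0 .
\]
Along a subsequence, $r_j$ converges weakly in $L^1$ to a probability density. The projections
have rank $d$ and depend continuously on $q$, so $\mathcal T_j$ converges in norm to a compact
operator $0\le\mathcal T\le1$. By Lemma \ref{geom}(iv), the fixed space of $\mathcal T$ is
$\mathcal L$. Hence $1-\mathcal T_j\ge\kappa$ on $\mathcal L^\perp$ for large $j$, and
$k_j=b_j\cdot n+o(1)$ for some $b_j\in\R^3$.

By Lemma \ref{geom}(i), it follows that $\int r_j|\beta_j-(b_j,0)|^2\to0$. Then
\eqref{constraint} gives $b_j\to0$. Thus $\int r_j\,\E\psi_j^2\to0$, contradicting \eqref{one}.
\end{proof}

To pass from $\Delta$ to the relative entropy, we must control the region where $f/\rho$ is
large. The collisions along a given $\nu$ compare $f$ with its integral along that direction,
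and the Loomis--Whitney inequality \cite{LW} puts these comparisons together.

\begin{proof}[Proof of Theorem \ref{thm:EP}]
Since $H(f|\rho M)\le A$, we may assume that $D(f)$ is small. By Proposition \ref{hellinger},
we may then assume $\|f-\rho M\|_1\le1/100$. Put
\[
\varphi=f/\rho,\qquad \varphi_n(z)=\int_\R\varphi(q,p+t\hat\nu)\dd t,\qquad
T=\{f>4\rho M\}.
\]
Note that $\int_Tf\le4\Delta(f)$.

\emph{Step 1.} We claim that, for some constant $K_0$,
\begin{equation}\label{line}
\iint1_{\nu\cdot p\ge0}\;f\log_+\frac{\varphi}{K_0\varphi_n}\dd n\dd z\le CD(f).
\end{equation}
Fix $z$ and $n$ with $\nu\cdot p\ge0$, $f(z)>0$ and $0<\varphi_n(z)<\infty$. Consider the states
$z_*$ such that
\[
\nu_*\cdot p_*\ge1,\qquad|p_*|\le L,\qquad\big||\nu_*|-|\nu|\big|\ge1/L,\qquad
L^{-d-1}\le f(z_*)\le L .
\]
The first condition gives $g\ge1$, and it holds with probability at least $1/7$ under $\rho M$.
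By uniform integrability and Lemma \ref{geom}(ii), we can fix $L$, independently of $z$, $n$
and $f$, so that these states have $f$-measure at least $1/10$.

Among them, those with $f(z_*')>L'$ have Lebesgue measure at most $C_L/L'$, by \eqref{jac} and
Markov's inequality. The same bound holds for those with $f(z')>L'\rho(q)\varphi_n(z)$. Indeed,
when $p_*$ moves in the direction $\nu_*$, the point $p'$ moves along the line $p+\R\nu$ with
speed bounded below. Since $f(z_*)\le L$, we can fix $L'$ so that the remaining states have
$f$-measure at least $1/20$. On them,
\[
F'\le L^{d+1}L'^2\,\rho(q)\varphi_n(z)f(z_*).
\]
Now \eqref{line} follows from $F\log(F/F')-F+F'\ge F\log_+\big(F/(eF')\big)$.

\emph{Step 2.} We claim that, for a large constant $K_1$,
\begin{equation}\label{tailp}
\int_{\varphi>K_1}f\log\varphi\le C\big(D(f)+\Delta(f)\big).
\end{equation}
Let $\tilde\varphi=\varphi1_T$, so that $\varphi_n\le\tilde\varphi_n+4$. By Lemma
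\ref{geom}(i), the set $\{n:\nu\cdot p\ge0\}$ has measure at least $2\kappa_0$, for a fixed
$\kappa_0>0$. So at each $z$ with $\varphi(z)>K_1$, one of two things happens.

The first possibility is that $\varphi_n\le\varphi^{1-1/(2d)}$ on a part of this set of measure
at least $\kappa_0$. Then the integral over $n$ in \eqref{line} is at least
$\kappa f\log\varphi$, so these $z$ contribute at most $CD(f)$.

Otherwise $\tilde\varphi_n\ge\frac12\varphi^{1-1/(2d)}$ on a set of measure at least
$\kappa_0$. The determinant of $\hat\nu(q,n_1),\dots,\hat\nu(q,n_d)$ is a non-zero analytic
function of $(n_1,\dots,n_d)$. Fix $\eta>0$ so that $\{|\det|<\eta\}$ has measure at most
$\kappa_0^d/2$. Then
\[
\varphi\log\varphi\le C\varphi^{\frac{d-1/2}{d-1}}
\le C\int_{|\det|\ge\eta}\ \prod_{i=1}^d\tilde\varphi_{n_i}^{\frac1{d-1}}\dd n_1\cdots\dd n_d .
\]
The Loomis--Whitney inequality, in the basis $\hat\nu(q,n_i)$, gives
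\[
\int\prod_{i=1}^d\tilde\varphi_{n_i}^{\frac1{d-1}}\dd p
\le C_\eta\Big(\int\tilde\varphi\dd p\Big)^{\frac d{d-1}}\le C_\eta\int\tilde\varphi\dd p .
\]
Integrating against $\rho\dd q$, we see that these $z$ contribute at most
$C\int_Tf\le C\Delta(f)$. This proves \eqref{tailp}.

\emph{Step 3.} For $0\le x\le4$ we have $x\log x-x+1\le C(\sqrt x-1)^2$. Therefore
\[
H(f|\rho M)\le C\Delta(f)+\int_Tf\log\frac\varphi M
\le C\Delta(f)+\int_{\varphi>K_1}f\log\varphi+\frac12\int_T|p|^2f .
\]
By H\"older's inequality, the last integral is at most $\Mo_k(f)^{2/k}(4\Delta(f))^{1-2/k}$.
The theorem follows from \eqref{tailp} and Proposition \ref{hellinger}.
\end{proof}

\section{Free Rotation and the Distribution of Orientations}\label{sec:rot}

Theorem \ref{thm:EP} gives no information on $\rho$, since $D(\rho M)=0$ for every $\rho$. We
recover this information from the free motion. From now on $f_t$ is a solution with admissible
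initial datum, and constants may depend on $f_0$. For $t\ge1$, Theorem \ref{thm:H} allows us to
apply the results of Section \ref{sec:EP} with any $k$. Put
\[
W_t=cV\rho_t,\qquad\pi_t=\frac{e^{-W_t}}{\int e^{-W_t}\dd q}.
\]
The functions $\pi_t$ are uniformly Lipschitz, and they lie between two positive constants. By
\eqref{cont} and \eqref{variation},
\begin{equation}\label{dW}
\partial_tW=c\int(X_*V)f(z_*)\dd z_*,\qquad
(\partial_t+X)W=c\iint gS\,f(z_*)\dd n\dd z_* .
\end{equation}
Since $g_-F'-g_+F=g_-(F'-F)-gF$, equation \eqref{BC} is equivalent to
\begin{equation}\label{factor}
(\partial_t+X)\big(e^Wf\big)=c\,e^W\iint g_-S\,(F'-F)\dd n\dd z_* .
\end{equation}

\begin{prop}\label{dynamic}
For every $\varepsilon\in(0,1)$ there is a constant $C$ such that, for all $t\ge1$,
\[
\int_t^{t+1}H(f_s|\pi_sM)\dd s\le C\Big(\int_t^{t+2}D(f_s)\dd s\Big)^{1-\varepsilon}.
\]
\end{prop}

\begin{proof}
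Let $J=[t,t+2]$ and $\mathcal D=\int_JD(f_s)\dd s$, which is at most $\F(f_0)$. By Theorem
\ref{thm:EP} and Jensen's inequality,
\begin{equation}\label{local}
\int_JH(f_s|\rho_sM)\dd s\le C\mathcal D^{1-\varepsilon}.
\end{equation}
As $H(f|\pi M)=H(f|\rho M)+H(\rho|\pi)$, it remains to estimate $H(\rho_s|\pi_s)$.

\emph{Step 1: the Hellinger distance.} Put
\[
e(s,z)=\iint|g|\big(\sqrt{F'}-\sqrt F\big)^2\dd n\dd z_* ,
\]
so that $\int e\dd z\le CD(f_s)$ by \eqref{hell}. Let $y(s)$ be the value of $e^Wf$ along a
free trajectory with $|p|\le1$, and let $I$ be the integral of $e$ over $J$ along that
trajectory. We have
\[
|F'-F|\le\big(\sqrt{F'}-\sqrt F\big)^2+2\sqrt F\,\big|\sqrt{F'}-\sqrt F\big| ,
\]
so \eqref{factor} and the Cauchy--Schwarz inequality give $|y'|\le C(e+\sqrt{ye})$. If $I=0$,
then $y$ is constant. Otherwise the derivative of $\sqrt{y+I}$ is at most
$C(e/\sqrt I+\sqrt e)$ in modulus. In both cases, the oscillation of $\sqrt y$ on $J$ is at
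most $C\sqrt I$.

We square this bound and integrate over the trajectories. Then we replace $\sqrt f$ by
$\sqrt{\rho M}$, using Proposition \ref{hellinger}. With $\zeta(s,q)=(e^{W_s}\rho_s)^{1/2}$,
the result is
\[
\int_J\int_J\int_{|p|\le1}\big|\zeta\big(s',\exp_q((s'-s)\omega)\big)-\zeta(s,q)\big|^2
\dd z\dd s\dd s'\le C\mathcal D .
\]
There is $r_0>0$ with the following property. For $\frac12\le|s'-s|\le2$, the image of
$1_{|p|\le1}\dd p$ under $p\mapsto\exp_q((s'-s)\omega)$ dominates $\kappa\dd q'$ on the ball of
radius $r_0$ about $q$. Hence the left side dominates a multiple of the Dirichlet form on
$J\times\Omega$ with kernel $1_{|s-s'|\ge1/2}\,1_{{\rm dist}(q,q')\le r_0}$.

The operator of this form is multiplication by a function that is bounded below by a positive
constant, minus a compact operator. Its null space consists of the constants, because $\Omega$
is connected. So it has a spectral gap, and $\int_J\|\zeta-\bar\zeta\|_2^2\dd s\le C\mathcal D$,
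where $\bar\zeta$ is the mean of $\zeta$ over $J\times\Omega$. Both $\sqrt{\rho_s}$ and
$\sqrt{\pi_s}$ are unit vectors, and $\bar\zeta e^{-W_s/2}$ is a non-negative multiple of the
latter. Therefore
\begin{equation}\label{hellrho}
\int_J\|\sqrt{\rho_s}-\sqrt{\pi_s}\|_2^2\dd s
\le4\int_J\|\sqrt{\rho_s}-\bar\zeta e^{-W_s/2}\|_2^2\dd s\le C\mathcal D .
\end{equation}

\emph{Step 2: large values of $\rho$.} Let $K_2=4\sup_{s,q}\pi_s(q)$. Then
\begin{equation}\label{split}
\int_{\rho>K_2}\rho\le4\|\sqrt\rho-\sqrt\pi\|_2^2,\qquad
H(\rho|\pi)\le C\|\sqrt\rho-\sqrt\pi\|_2^2+\int_{\rho>K_2}\rho\log\rho .
\end{equation}
Fix $r_1\in(0,1]$ less than a quarter of the injectivity radius of $\Omega$. Put
$\tau(p)=r_12^{-i}$ when $2^i\le\jp p<2^{i+1}$. Since $\tau$ is constant along the flow, the
map
\[
(s,z)\mapsto\big(s+\tau(p),\Phi_{\tau(p)}z\big)
\]
is injective and preserves measure. A superscript $+$ will denote composition with this map.

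The loss rate in \eqref{BC} is at most $C\jp p$, so $f\le Cf^+$. On the $i$-th shell, the map
$\omega\mapsto\exp_q(\tau\omega)$ is injective, with Jacobian at least $\kappa2^{-3i}$. Hence
\begin{equation}\label{disperse}
\int\rho^+M\dd p\le C\sum_{i\ge0}2^{6i}e^{-\kappa4^i}\le C .
\end{equation}
Let $G=f/(\rho M)$. Where $f>0$, we have $\rho=f/(GM)\le C\rho^+G^+/G$. Taking logarithms, and
using $\log x\le x$ for the factor $\rho^+/G$, we obtain
\[
f\log\rho\le Cf+Cf^+\log_+(G^+/4)+\rho\,\rho^+M .
\]
Integrate this over the set where $s\in[t,t+1]$ and $\rho_s(q)>K_2$. By \eqref{disperse},
\eqref{split} and \eqref{hellrho}, the first and third terms contribute at most $C\mathcal D$.
Since $x\log_+(x/4)\le x\log x-x+1$, the second contributes at most
$C\int_JH(f_s|\rho_sM)\dd s$. Combining this with \eqref{local}, \eqref{hellrho} and
\eqref{split} completes the proof.
\end{proof}

\section{The Trend to Onsager's Equilibria}\label{sec:trend}

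The remaining task is to show that a solution cannot drift along a family of equilibria. We use
the method of Simon \cite{Si}, which was applied to damped second order systems in \cite{HJ}.

We need Theorem 2 of Feehan and Maridakis \cite{FM}, in the following special case. Let
$\mathcal X$ be a Banach space with a continuous embedding into $\mathcal X^*$ whose associated
bilinear form is definite. Let $\mathcal G$ be a $C^2$ function near $x_0\in\mathcal X$, with
an analytic gradient $\nabla\mathcal G$ taking values in $\mathcal X$. Suppose that
$\nabla\mathcal G(x_0)=0$, and that the derivative of $\nabla\mathcal G$ at $x_0$ is Fredholm
of index zero. Then there is $\theta\in[\frac12,1)$ such that
$|\mathcal G(x)-\mathcal G(x_0)|^\theta\le C\|\nabla\mathcal G(x)\|_{\mathcal X}$ near $x_0$.

We take for $\mathcal X$ the continuous functions on $\Omega$ of mean zero, with the $L^2$
pairing. Let $\bar\rho$ solve \eqref{onsager}, and let $\mathcal G(x)=\Ons(\bar\rho+x)$. The
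gradient $\nabla\Ons(\pi)$ is $\log\pi+cV\pi$ minus its mean, and it is analytic near
$\bar\rho$. Its derivative at $\bar\rho$ is the sum of a compact operator and the map
$x\mapsto x/\bar\rho-\int x/\bar\rho$. The latter has inverse
$y\mapsto\bar\rho\,(y-\int\bar\rho y)$. Hence
\begin{equation}\label{loj}
|\Ons(\pi)-\Ons(\bar\rho)|^\theta\le C\|\nabla\Ons(\pi)\|_\infty
\end{equation}
for all continuous probability densities $\pi$ that are uniformly close to $\bar\rho$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\F_\infty=\lim_{t\to\infty}\F(f_t)$, and put $E(t)=\F(f_t)-\F_\infty$. By Proposition
\ref{dynamic} and \eqref{Hthm}, for each integer $k\ge1$ there is $s_k\in[k,k+1]$ such that
\begin{equation}\label{Hk}
H_k:=H(f_{s_k}|\pi_{s_k}M)\le C\big(E(k)-E(k+2)\big)^{1-\varepsilon}.
\end{equation}
In particular $H_k\to0$. By Pinsker's inequality, $\|\rho_{s_k}-\pi_{s_k}\|_1^2\le2H_k$. Since
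$\log\pi_t+cV\rho_t$ is constant on $\Omega$, a direct computation gives
\[
\F(f_t)-\Ons(\pi_t)=H(f_t|\pi_tM)-\frac c2\langle\rho_t-\pi_t,V(\rho_t-\pi_t)\rangle,\qquad
\|\nabla\Ons(\pi_t)\|_\infty\le C\|\rho_t-\pi_t\|_1 .
\]
The sequence $(\pi_{s_k})$ is relatively compact in $C(\Omega)$. By these relations, each of
its limit points $\bar\rho$ solves \eqref{onsager} and has $\Ons(\bar\rho)=\F_\infty$. Cover
the compact set of limit points by finitely many neighbourhoods in which \eqref{loj} holds, and
let $\theta<1$ be the largest of their exponents. For large $k$ we obtain
\[
E(k+2)\le E(s_k)\le CH_k+|\Ons(\pi_{s_k})-\F_\infty|\le CH_k^{1/(2\theta)} .
\]
The set of limit points was found with one value of $\varepsilon$, and $\theta$ can be taken
independent of that value. Indeed, we may choose $s_k$ once and for all so that $H_k$ is at
most the mean of $H(f_s|\pi_sM)$ over $[k,k+1]$, and then \eqref{Hk} holds for every
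$\varepsilon$. Now fix $\varepsilon$ so small that $\gamma=2\theta/(1-\varepsilon)$ lies in
$(1,2)$. By \eqref{Hk},
\[
E(k+2)^\gamma\le C\big(E(k)-E(k+2)\big).
\]
As long as $E(k+2)>0$, this implies $E(k+2)^{1-\gamma}-E(k)^{1-\gamma}\ge\kappa$. To see this,
treat separately the cases $E(k+2)\ge E(k)/2$ and $E(k+2)<E(k)/2$. Hence
\begin{equation}\label{Edecay}
E(t)\le Ct^{-a},\qquad a=\frac1{\gamma-1}>1 .
\end{equation}

The function $X_*V$ is linear in $p_*$, so it integrates to zero against $\rho M$. By
\eqref{dW}, the Cauchy--Schwarz inequality and Proposition \ref{hellinger},
\[
\|\partial_tW_t\|_\infty\le C\int|p|\,|f_t-\rho_tM|\le C\Delta(f_t)^{1/2}\le CD(f_t)^{1/2}.
\]
Thus, by \eqref{Hthm} and \eqref{Edecay},
\[
\int_T^{2T}\|\partial_tW_t\|_\infty\dd t\le C\big(TE(T)\big)^{1/2}\le CT^{(1-a)/2}.
\]
Summing over dyadic intervals, we see that $W_t$ converges uniformly to some $W_\infty$, with
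error $O(t^{(1-a)/2})$. So $\pi_t$ converges to a single solution $\rho_\infty$ of
\eqref{onsager}, with $W_\infty=cV\rho_\infty$ and $\Ons(\rho_\infty)=\F_\infty$. Using
\eqref{onsager} once more,
\[
H(f_t|\rho_\infty M)=E(t)-\frac12\int(\rho_t-\rho_\infty)(W_t-W_\infty)\dd q
\le E(t)+\|W_t-W_\infty\|_\infty .
\]
This proves \eqref{rate} with $\alpha=(a-1)/2$.

Finally, if $\rho$ solves \eqref{onsager} and $f=\rho M$, then $F'=F$ and $e^Wf$ is a multiple
of $M$. So $f$ is stationary, by \eqref{factor}. Conversely, a stationary solution equals its
own limit.
\end{proof}

\begin{remark}
The exponent $1-\varepsilon$ in Proposition \ref{dynamic} is what gives $a>1$ whatever the
value of $\theta$. A fixed loss in the exponent would still give convergence to the set of
equilibria, but this argument would no longer select a single one.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:order}]
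(i) Put $\sigma=\frac c2(\max V-\min V)<1$. If $x$ has mean zero, then
$c|\langle x,Vx\rangle|\le\sigma\|x\|_1^2$. If $\rho$ solves \eqref{onsager}, two applications
of Pinsker's inequality give
\[
\|\rho-1\|_1^2\le\int(\rho-1)\log\rho=-c\langle\rho-1,V(\rho-1)\rangle
\le\sigma\|\rho-1\|_1^2 .
\]
So $\rho\equiv1$. The same bound shows that the derivative $1+cV$ of $\nabla\Ons$ at $1$ is
injective on $\mathcal X$, hence invertible. For $\pi$ near $1$ we therefore have
\[
|\Ons(\pi)-\Ons(1)|\le C\|\pi-1\|_\infty^2\le C\|\nabla\Ons(\pi)\|_\infty^2 .
\]
Thus \eqref{loj} holds with $\theta=\frac12$. In the previous proof we can then take $\gamma$
arbitrarily close to $1$, and $\alpha$ arbitrarily large.

(ii) By \eqref{loj} at $\bar\rho=1$, all solutions of \eqref{onsager} that are uniformly close
to $1$ have free energy $\Ons(1)$. For solutions of \eqref{onsager}, closeness to $1$ in $L^1$
implies uniform closeness. Hence there is $\delta>0$ such that every solution with
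$\Ons(\rho)<\Ons(1)$ has $\|\rho-1\|_1\ge\delta$. This applies to $\rho_\infty$ when
$\F(f_0)<\F(M)$, because $\Ons(\rho_\infty)\le\F(f_0)$.

Let $x\in\mathcal X$ be an eigenfunction of $V$ with eigenvalue $-\lambda$. Then
\[
\Ons(1+\eta x)=\Ons(1)+\tfrac12\eta^2(1-c\lambda)\|x\|_2^2+O(\eta^3),
\]
so $f_0=(1+\eta x)M$ has $\F(f_0)<\F(M)$ for all small $\eta>0$. For these data
$H(f_0|M)=O(\eta^2)$, whereas $\liminf_{t\to\infty}H(f_t|M)\ge\delta^2/2$ by Pinsker's
inequality.

(iii) Suppose that $K$ has a centre of symmetry. By the Brunn--Minkowski inequality and its
equality case \cite{Sch},
\[
V(q,q_*)\ge8\Vol(K)=V(q,q),
\]
with equality only if $K_q$ and $K_{q_*}$ are translates. Since $K$ is not a ball, the
inequality is strict for some pair $q,q_*$. The quadratic form of $V$ is then negative on
$\delta_q-\delta_{q_*}$, and also on smooth approximations of this measure. So $\lambda>0$.

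For the spheroid, let $I_q$ be the segment $[-q,q]$ and let $B_b$ be the ball of radius $b$.
Up to a translation,
\[
\tfrac12(I_q+B_b)\subset K_q\subset I_q+B_b .
\]
By Steiner's formula, $V(q,q_*)$ lies between two fixed multiples of $b\,|q\times q_*|+b^2$.
Let $x$ be the difference of the indicator functions of two caps of the same small fixed
radius, centred at orthogonal directions. For small $b$ we get
$\langle x,Vx\rangle\le-\kappa b\|x\|_2^2$, so $\lambda\ge\kappa b$. Since
$\Vol(K)=4\pi b^2/3$, the last assertion follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{A} L. Arkeryd, On the Boltzmann equation, \emph{Arch. Rational Mech. Anal.} 45 (1972),
1--34.
\bibitem{BM} A. Baskaran and M. C. Marchetti, Nonequilibrium statistical mechanics of
self-propelled hard rods, arXiv:1002.3831.
\bibitem{BCe} A. V. Bobylev and C. Cercignani, On the rate of entropy production for the
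Boltzmann equation, \emph{J. Stat. Phys.} 94 (1999), 603--618.
\bibitem{BCS} M. Bruna, S. J. Chapman and M. Schmidtchen, Derivation of a macroscopic model for
Brownian hard needles, \emph{Proc. R. Soc. A} 479 (2023).
\bibitem{CFMZ1} J. A. Carrillo, P. E. Farrell, A. Medaglia and U. Zerbinati, A kinetic theory
approach to ordered fluids, arXiv:2508.10744.
\bibitem{CFMZ2} J. A. Carrillo, P. E. Farrell, A. Medaglia and U. Zerbinati, A kinetic theory
approach to ordered fluids: direct simulation Monte Carlo methods, arXiv:2609.31072.
\bibitem{CL} C. Cercignani and M. Lampis, On the $H$-theorem for polyatomic gases,
\emph{J. Stat. Phys.} 26 (1981), 795--801.
\bibitem{Cu} C. F. Curtiss, Kinetic theory of nonspherical molecules, \emph{J. Chem. Phys.} 24
(1956), 225--241.
\bibitem{CD} C. F. Curtiss and J. S. Dahler, Kinetic theory of nonspherical molecules V,
\emph{J. Chem. Phys.} 38 (1963), 2352--2363.
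\bibitem{De} L. Desvillettes, Some applications of the method of moments for the homogeneous
Boltzmann and Kac equations, \emph{Arch. Rational Mech. Anal.} 123 (1993), 387--404.
\bibitem{DV} L. Desvillettes and C. Villani, On the trend to global equilibrium for spatially
inhomogeneous kinetic systems: the Boltzmann equation, \emph{Invent. Math.} 159 (2005),
245--316.
\bibitem{ES} Y. Elskens and D. Speiser, Classical mechanics of nonspherical bodies II.
Boltzmann equation and $H$-theorem in two dimensions, \emph{J. Math. Phys.} 23 (1982),
547--551.
\bibitem{FRZ} P. E. Farrell, G. Russo and U. Zerbinati, Kinetic derivation of an inviscid
compressible Leslie--Ericksen equation for rarified calamitic gases, arXiv:2312.15210.
\bibitem{FM} P. M. N. Feehan and M. Maridakis, \L ojasiewicz--Simon gradient inequalities for
analytic and Morse--Bott functions on Banach spaces, \emph{J. Reine Angew. Math.} 765 (2020),
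35--67.
\bibitem{GSR} F. Golse and L. Saint-Raymond, The Navier--Stokes limit of the Boltzmann equation
for bounded collision kernels, \emph{Invent. Math.} 155 (2004), 81--161.
\bibitem{HJ} A. Haraux and M. A. Jendoubi, Convergence of solutions of second-order
gradient-like systems with analytic nonlinearities, \emph{J. Differential Equations} 144
(1998), 313--320.
\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of
variations. The locally compact case, part 1, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 1 (1984), 109--145.
\bibitem{LW} L. H. Loomis and H. Whitney, An inequality related to the isoperimetric
inequality, \emph{Bull. Amer. Math. Soc.} 55 (1949), 961--962.
\bibitem{O} L. Onsager, The effects of shape on the interaction of colloidal particles,
\emph{Ann. N. Y. Acad. Sci.} 51 (1949), 627--659.
\bibitem{Po} J. Polewczak, Global existence in $L^1$ for the modified nonlinear Enskog equation
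in $\R^3$, \emph{J. Stat. Phys.} 56 (1989), 159--173.
\bibitem{R} P. R\'esibois, $H$-theorem for the (modified) nonlinear Enskog equation,
\emph{J. Stat. Phys.} 19 (1978), 593--609.
\bibitem{SW} L. Saint-Raymond and M. Wilkinson, On collision invariants for linear scattering,
arXiv:1507.07601.
\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition,
Cambridge University Press, 2014.
\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with
applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.
\bibitem{TV} G. Toscani and C. Villani, Sharp entropy dissipation bounds and explicit rate of
trend to equilibrium for the spatially homogeneous Boltzmann equation, \emph{Comm. Math. Phys.}
203 (1999), 667--706.
\bibitem{V} C. Villani, Cercignani's conjecture is sometimes true and always almost true,
\emph{Comm. Math. Phys.} 234 (2003), 455--490.
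\bibitem{W} M. Wilkinson, A Lie algebra-theoretic approach to characterisation of collision
invariants of the Boltzmann equation for general convex particles, arXiv:2110.10558.
\end{thebibliography}
\end{document}
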